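\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,pifont}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\yes}{\ding{51}}
\newcommand{\no}{\ding{55}}
\newcommand{\seeapp}{\noindent\emph{Proof.} See Appendix.\medskip}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1:}}

\begin{document}

\title{Preferences, Meetings, and Transfers in\\ Sparse Network Formation Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks what one undirected network reveals about whom individuals want to link with, and about whether they can compensate each other. We allow for fixed effects, an unknown error distribution, and an unknown process governing who meets whom. Under non-transferable utility (NTU), each side's preferences are identified from the degrees of linked individuals. We construct an estimator that is asymptotically normal at the square root of the number of links, even when the expected degree is bounded. The two errors in a pair may be dependent, within a class that is dense among exchangeable distributions. We also show that, with independent and strictly log-concave errors, any possibility of transfers makes the degrees of linked individuals negatively correlated given covariates. Sign restrictions of this kind yield tests of NTU and of transferable utility (TU) with standard normal critical values.
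\end{abstract}

\newpage

\section{Introduction}

Suppose that two castes in a village rarely link with each other. Is this because the first does not want these links, because the second does not, or because the two rarely meet? And can a household that wants a link compensate a household that does not? A program that brings the castes into contact will succeed under some answers and fail under others. The data, however, typically consist of a single network. Meetings and refusals are not recorded, households differ in unobserved sociability, and each household has too few links for its sociability to be estimated. This paper shows that such data can nevertheless answer these questions.

We first describe how links form, and then the transfer technologies that we wish to tell apart.

\subsection{Meetings and Agreement}

There are $n$ individuals. Individual $i$ has observed characteristics $X_i$, which we call her type, and an unobserved fixed effect $A_i\in\mathbb{R}$. Her utility from a link with $j$ is
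$$
U_{ij}:=u(X_i,X_j)+A_i-\varepsilon_{ij},
$$
where $u$ need not be symmetric. A link forms if the pair meets, denoted $M_{ij}=1$, and its two utilities fall in an agreement set $\cC$:
\begin{equation}\label{model}
Y_{ij}=M_{ij}\cdot\one[(U_{ij},U_{ji})\in\cC],\qquad
\P[M_{ij}=1\mid (X_k,A_k)_{k\le n}]=\frac{d_n}{n}\,m(X_i,X_j).
\end{equation}
The number $d_n$ is the scale of the expected degree, and our leading case is constant $d_n$. Only the links and the types are observed. The meeting function $m$, the joint distribution of $(X_i,A_i)$, and the error distribution are all unknown.

\subsection{Transfer Technologies}

An \emph{agreement set} is a closed symmetric set $\cC\subset\mathbb{R}^2$ that contains $[0,\infty)^2$, does not meet $(-\infty,0)^2$, and is preserved when either coordinate is increased. The NTU model has $\cC=[0,\infty)^2$. Every other agreement set allows some link from which one party loses, so we say that it permits transfers. The imperfect transferable utility (ITU) model used by Marshall (2026) has
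$$
\cC_\tau:=\{(s,s'):s+\tau s'\ge0,\ \tau s+s'\ge0\},\qquad \tau\in[0,1].
$$
This is NTU at $\tau=0$ and TU at $\tau=1$. Transfers that are capped by a budget, or that carry a fixed cost, give further agreement sets.

\subsection{Contribution}

Marshall (2026) studies maximum likelihood estimation under NTU and develops a test of TU. His network is dense, his errors are normal, and there are no fixed effects. He closes by calling for a semiparametric test that allows fixed effects, which Graham (2017) made standard in the TU model.

Three other papers estimate NTU models with fixed effects. Gao, Li, and Xu (2023) leave the error distribution unspecified and prove consistency in dense networks, without a limiting distribution. Li, Shi, and Zheng (2026) obtain efficient inference in dense networks when the distribution is known. Chen and Wu (2026) reach networks with bounded or even vanishing degree, using moment conditions that are specific to independent logistic errors. None of the four papers allows an unknown meeting function. Table \ref{tab} compares them with this paper.

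\begin{table}[htbp]
\centering\footnotesize
\caption{Estimators for Dyadic NTU Models}\label{tab}
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{lccccccc}
\toprule
 & Fixed & & Asym. & Dependent & Unknown & Bounded & Unknown\\
 & effects & Inference & regressors & errors & error law & degree & meetings\\
\midrule
Gao et al.\ (2023) & \yes&\no&\yes&\yes&\yes&\no&\no\\
Li et al.\ (2026) & \yes&\yes&\no&\no&\no&\no&\no\\
Chen and Wu (2026) & \yes&\yes&\yes&\no&\no&\yes&\no\\
Marshall (2026) & \no&\yes&\yes&\yes&\no&\no&\no\\
\midrule
This paper & \yes&\yes&\yes&\yes&\yes&\yes&\yes\\
\bottomrule
\end{tabular}

\smallskip
\parbox{0.95\textwidth}{For the earlier papers, the first four columns follow the classification in Marshall (2026). The dependence allowed by our estimator is that of Assumption I2.}
\end{table}

Existing work that separates preferences from meetings relies on more structure or more data. Currarini, Jackson, and Pin (2010) fit a parametric search model to friendship counts across schools. Chandrasekhar and Jackson (2025) compare links with triangles under a specified meeting process. Alvarez, Pinto, and Ponczek (2022) observe networks at two dates.

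Our first contribution, in Section 2, is to identify and estimate preferences under NTU. Since $m$ is unrestricted, the number of links between two types says nothing about $u$. The information lies in \emph{which} individuals form those links. If type $x$ dislikes type $y$, then only unusually sociable members of type $x$ accept partners of type $y$, and these members have many other links. Theorem \ref{thm:id} turns this into an exact representation of the preferences of type $x$. Theorem \ref{thm:an}, our main result, gives an asymptotically normal estimator that needs no bias correction. To our knowledge, no earlier result gives parametric-rate inference in the NTU model with fixed effects either at bounded degree with an unknown error distribution, or at any density with an unknown meeting function.

Our second contribution, in Section 3, is a semiparametric test of transferability with fixed effects. Transfers allow one sociable partner to make up for an unsociable one, so they make the degrees of linked individuals negatively correlated. Theorem \ref{thm:sign} makes this precise for every agreement set. Theorems \ref{thm:size} and \ref{thm:power} give the size and power of the resulting test, and Proposition \ref{prop:imp} shows that some restriction on the errors or the fixed effects is unavoidable.

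Several ingredients come from elsewhere. Reading tastes off the composition of those selected is the logic of outcome tests for discrimination, which go back to Becker (1957). Bickel, Chen, and Levina (2011) estimate network moments from tree counts, and Ding (2026) uses kernel versions of subgraph counts in dense networks. Our treatment of dependent errors combines the matrix factorizations used for latent classes (Hu, 2008) with total positivity (Karlin, 1968). Our criterion function is a version of the rank criteria of Han (1987) and Cavanagh and Sherman (1998). The connection between log-supermodularity and sorting is familiar from search models (Smith, 2006), and Gao, Li, and Xu (2023) observe that NTU and TU treat pairs with unequal fixed effects differently.

Section 4 checks the assumptions in an example and Section 5 concludes. All proofs are in the Appendix.

\section{Estimating Preferences under NTU}

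Write $\zeta_i:=(X_i,A_i)$, let $P$ be its distribution, and let $P_x$ be the distribution of $A_i$ given $X_i=x$. The type $X_i$ has $p$ continuous coordinates and its other coordinates take finitely many values. Integrals over types are with respect to Lebesgue measure times counting measure. Transposes are written $^\top$.

\renewcommand{\theassumption}{I\arabic{assumption}}
\begin{assumption}[Sparse Model]\label{I1}
Links follow \eqref{model}, with $m$ symmetric, positive, and bounded. The $\zeta_i$ are i.i.d., and $X_i$ has a bounded density $f$. Given $(\zeta_i)_{i\le n}$, the meeting indicators $M_{ij}$ and the error pairs $(\varepsilon_{ij},\varepsilon_{ji})$, $i<j$, are mutually independent, and every error pair has the same fixed, exchangeable, positive density. Only $d_n$ varies with $n$. It has a limit in $(0,\infty]$, and $d_n=O(n^{1-\delta})$ for some $\delta\in(0,1]$.\footnote{A network in which every pair meets satisfies the last condition once each link is retained independently with probability $n^{-\delta}$.}
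\end{assumption}

Below, $x$ is an individual's own type and $y$ is her partner's type, with $f(x)f(y)>0$. For $\zeta=(x,a)$ and $\zeta'=(y,b)$, define
\begin{align*}
G(s,s')&:=\P[(s-\varepsilon_{ij},s'-\varepsilon_{ji})\in\cC],\\
\kappa(\zeta,\zeta')&:=m(x,y)\,G\big(u(x,y)+a,\ u(y,x)+b\big),\qquad
\lambda(\zeta):=\int\kappa(\zeta,\zeta')\,P(d\zeta').
\end{align*}
We scale $m$ so that $\int\lambda\,dP=1$. The effective sample size $N:=nd_n$ is then asymptotic to twice the expected number of links.

\subsection{Identification}

Let $Z_{ij}:=\sum_{k\ne i,j}Y_{ik}$ count $i$'s links to individuals other than $j$. Let $[z]_k:=z(z-1)\cdots(z-k+1)/d_n^k$, with $[z]_0:=1$. Lemma \ref{lem:count} in the Appendix implies that, for every bounded $\varphi$,
$$
\frac1N\sum_{i\ne j}Y_{ij}\,\varphi(X_i,X_j)[Z_{ij}]_k[Z_{ji}]_l\xrightarrow{p}\int\varphi\,B_{kl}\,dx\,dy,
$$
where
\begin{equation}\label{B}
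B_{kl}(x,y):=f(x)f(y)\iint\lambda(x,a)^k\lambda(y,b)^l\,\kappa\big((x,a),(y,b)\big)\,P_x(da)P_y(db).
\end{equation}
The average degree divided by $d_n$ tends to one. A single network therefore reveals the functions $B_{kl}$ up to null sets, even if no $A_i$ can be estimated. We call an object \emph{identified} if it is determined by these functions and $f$.

Fix an integer $R\ge1$, which measures the complexity of the dependence between the two errors.

\begin{assumption}[NTU Model]\label{I2}
$\cC=[0,\infty)^2$ and $\varepsilon_{ij}=\nu_{ij}-\eta_{ij}$. The pair $(\eta_{ij},\eta_{ji})$ takes values in $\{\eta_1,\dots,\eta_R\}^2$, where $\eta_1<\dots<\eta_R$, and its matrix of probabilities $\Pi$ is symmetric and nonsingular. Independently of this pair, $\nu_{ij}$ and $\nu_{ji}$ are i.i.d.\ with CDF $F$. For all $j\le R+1$, $s_1<\dots<s_j$, and $s'_1<\dots<s'_j$,
\begin{equation}\label{TP}
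\det\big[F(s_r-s'_{r'})\big]_{r,r'\le j}>0.
\end{equation}
\end{assumption}

\begin{assumption}[Heterogeneity]\label{I3}
Every $P_x$ has at least $R+1$ points of support.
\end{assumption}

None of $F$, $\Pi$, or $\eta_1,\dots,\eta_R$ is known. When $R=1$, \ref{I2} says that the errors are independent with a strictly log-concave CDF. When $\Pi$ is diagonal, the pair shares a match quality with $R$ possible values. Normal and logistic CDFs satisfy \eqref{TP} for every $R$.\footnote{The logistic case is a Cauchy determinant. In the normal case, apply the composition formula \eqref{comp} to the Gaussian kernel, whose minors are positive, and the kernel $\one[a\ge s']$, whose minors equal one on interlacing points and zero elsewhere.} It follows that every exchangeable error distribution is a weak limit of distributions satisfying \ref{I2}: round it to a grid, perturb the matrix of probabilities to make it nonsingular, and add a little normal noise.

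\ref{I3} reverses the usual role of fixed effects, which are here the source of identification. If $A_i$ were constant, then one bounded $u$ could be replaced by any other, with the change absorbed by $m$.

Define the $R\times R$ matrix $H$, the $R$-vectors $g$ and $\gamma$, and the scalar $\mu$ by
$$
H:=(B_{kl})_{0\le k,l<R},\qquad g:=(B_{Rl})_{0\le l<R},\qquad \gamma^\top:=g^\top H^{-1},\qquad \mu:=\gamma^\top\iota,
$$
where $\iota:=(0,\dots,0,1)^\top$. All four are functions of $(x,y)$.

\begin{theorem}[Identification]\label{thm:id}
Under \ref{I1}--\ref{I3}, $H(x,y)$ is nonsingular and
$$
\mu(x,y)=\psi\big(x,u(x,y)\big),
$$
where $\psi(x,\cdot)$ is continuous and strictly decreasing. Hence the ranking of partners by each type $x$ is identified: $u(x,y)>u(x,y')$ if and only if $\mu(x,y)<\mu(x,y')$.
\end{theorem}
\seeapp

When $R=1$, $d_n\mu(x,y)$ is asymptotically the average of $Z_{ij}$ over links with $X_i=x$ and $X_j=y$. For general $R$, let $v(z):=([z]_0,\dots,[z]_{R-1})^\top$. Then $\gamma$ is the coefficient in a regression of $[Z_{ij}]_R$ on $v(Z_{ij})$ among such links, with the partner's $v(Z_{ji})$ as instruments. The factor $m(x,y)$, the partner's utility $u(y,x)$, and the distribution $P_y$ all cancel from this regression. The proof also shows that $(B_{kl})_{k,l\le L}$ has rank $R$ for every $L\ge R$, so $R$ is identified. We treat it as known from now on.

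If the fixed effects are unbounded, then identification needs nothing beyond \ref{I1}. Let $\ell_k(x):=\int\lambda(x,a)^kP_x(da)$. This is identified, because $f(x)\ell_{k+1}(x)=\int B_{k0}(x,y)\,dy$. Put $b_{kl}(x,y):=B_{kl}(x,y)/[f(x)\ell_k(x)f(y)\ell_l(y)]$.

\begin{prop}[Arbitrary Errors]\label{prop:hub}
Suppose that \ref{I1} holds with $\cC=\cC_\tau$ and that the support of every $P_x$ is unbounded above. Then $b_{kk}\to m$ as $k\to\infty$, and
$$
\lim_{k\to\infty}\frac{b_{0k}(x,y)}{b_{kk}(x,y)}=
\begin{cases}
\P[U_{ij}\ge0\mid X_i=x,X_j=y]<1&\text{if }\tau=0,\\
1&\text{if }\tau>0.
\end{cases}
$$
Hence the meeting function is identified, and so is whether $\tau=0$. If $\tau=0$, then each type's ranking of partners is identified.
\end{prop}
\seeapp

This argument works at infinity and does not supply a rate. For inference we use Theorem \ref{thm:id}, which involves finitely many moments.

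\subsection{Consistency and Asymptotic Normality}

Let $K_h$ equal $h^{-p}K(\cdot/h)$ in the continuous coordinates, times an indicator that the discrete coordinates are zero. We estimate $B_{kl}$ by
$$
\hat B_{kl}(x,y):=\frac1N\sum_{i\ne j}Y_{ij}K_h(X_i-x)K_h(X_j-y)[Z_{ij}]_k[Z_{ji}]_l.
$$
A hat on any function of $B:=(B_{kl})_{k,l\le R}$ means that it is evaluated at $\hat B$. The researcher chooses a nonzero weight $\pi(x,y)\ge0$ with compact support $\cK$, which we call the window. Smoothness always refers to the continuous coordinates.

\renewcommand{\theassumption}{S\arabic{assumption}}\setcounter{assumption}{0}
\begin{assumption}[Smoothness]\label{S1}
$\pi$ is $C^q$, $f(x)f(y)>0$ on $\cK$, and $B$ is $C^q$ on a neighborhood of $\cK$.
\end{assumption}

\begin{assumption}[Bandwidth]\label{S2}
$K$ is an infinitely differentiable, compactly supported kernel of order $q$. Moreover, $Nh^{2q}\to0$ and $nh^{4p}/d_n\to\infty$.
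\end{assumption}

Such bandwidths exist if $q>2p(2-\delta)/\delta$. At bounded degree this is $q>2p$, an inequality that \ref{S2} always implies. If $p=0$, then there is no smoothing and \ref{S2} is not needed.

Now write $y=(y_1,\bar y)$, where $y_1$ is continuous, and let $t_\beta(x,y):=y_1+w(x,\bar y)^\top\beta$ for a known $C^q$ vector of regressors $w$.

\renewcommand{\theassumption}{N\arabic{assumption}}\setcounter{assumption}{0}
\begin{assumption}[Index]\label{N1}
On $\cK$, $u(x,y)=u_0(x)+t_{\beta_0}(x,y)$, where $u_0$ is unknown and $\beta_0$ is interior to a compact set $\Theta$.
\end{assumption}

\begin{assumption}[Rank]\label{N2}
Let $\Delta:=w(x,\bar y)-w(x,\bar y')$ and $\pi_{x\bar y}(t):=\pi\big(x,(t-w(x,\bar y)^\top\beta_0,\bar y)\big)$. The following matrix is nonsingular:
$$
\Omega:=\int\Delta\Delta^\top\,\pi_{x\bar y}(t)\,\pi_{x\bar y'}(t)\,dt\,d\bar y\,d\bar y'\,dx.
$$
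\end{assumption}

\ref{N1} normalizes to one a nonzero coefficient whose sign is known.\footnote{The homophily term $-|x_1-y_1|$ can play the role of $y_1$ if the window lies in $\{y_1<x_1\}$.} The regressor $y_1$ may have bounded support, may be correlated with the fixed effects, and may enter the meeting function. \ref{N2} asks the other regressors to vary in all directions across partners between whom an individual is indifferent.

By Theorem \ref{thm:id}, the correct index gives high ranks to partners with low $\mu$. We therefore define
\begin{align*}
\rk_\beta(x,y)&:=\int\pi(x,y')\,\one[t_\beta(x,y')\le t_\beta(x,y)]\,dy',\\
\hat Q(\beta)&:=\int\pi\,\hat\mu\,\rk_\beta\,dx\,dy,\qquad
\hat\beta\in\operatorname*{argmin}_{\beta\in\Theta}\hat Q(\beta).
\end{align*}
The function $\rk_\beta$ is known and smooth in $\beta$. For standard errors, let
\begin{align*}
\omega_\beta&:=\pi\,\nabla_\beta\rk_\beta,\qquad e(x,y,z):=[z]_R-\gamma(x,y)^\top v(z),\\
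\hat\phi_{ij}&:=\omega_{\hat\beta}(X_i,X_j)\ \hat e(X_i,X_j,Z_{ij})\ v(Z_{ji})^\top\hat H(X_i,X_j)^{-1}\iota,\\
\hat J&:=\nabla^2\hat Q(\hat\beta),\qquad
\hat\Sigma:=\frac1N\sum_{i<j}Y_{ij}(\hat\phi_{ij}+\hat\phi_{ji})(\hat\phi_{ij}+\hat\phi_{ji})^\top,
\end{align*}
with $\hat\phi_{ij}:=0$ outside the window. These objects are well defined with probability tending to one.

\begin{theorem}[Consistency and Asymptotic Normality]\label{thm:an}
Under \ref{I1}--\ref{I3}, \ref{S1}--\ref{S2}, and \ref{N1}--\ref{N2}, there are positive definite matrices $J$ and $\Sigma$ such that:
\begin{enumerate}
\item[(i)] $\hat\beta\xrightarrow{p}\beta_0$ and $\sqrt N(\hat\beta-\beta_0)\xrightarrow{d}\mathcal N(0,J^{-1}\Sigma J^{-1})$,
\item[(ii)] $\hat J\xrightarrow{p}J$ and $\hat\Sigma\xrightarrow{p}\Sigma$.
\end{enumerate}
\end{theorem}
\seeapp

The rate is the square root of the number of links, which is of order $\sqrt n$ at bounded degree. The variance formula treats links as independent observations, although nearby links have dependent degrees. This is valid because the influence function has mean zero given either end of the link. The researcher need not know $d_n$. Replacing it by $d_n/k$ multiplies $\hat\mu$ and $\hat J$ by $k$ and leaves $\hat\phi_{ij}$ unchanged, so it changes neither $\hat\beta$ nor $\hat J^{-1}\hat\Sigma\hat J^{-1}/N$.

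\section{Testing for Utility Transferability}

This section places no restriction on $u$ and does not need a continuous covariate.

\subsection{Assortativity Test}

Whenever $H$ is nonsingular, define
$$
c(x,y):=B_{RR}(x,y)-g(x,y)^\top H(x,y)^{-1}g(y,x)=\frac{\det B(x,y)}{\det H(x,y)}.
$$
When $R=1$, $c/B_{00}$ is the limiting covariance of $Z_{ij}/d_n$ and $Z_{ji}/d_n$ among links between types $x$ and $y$. It is a conditional version of the degree assortativity of Newman (2002). Let $F_+$ be the CDF of $\varepsilon_{ij}+\varepsilon_{ji}$.

\begin{theorem}[Signs]\label{thm:sign}
Suppose that \ref{I1} and \ref{I3} hold. With $R=1$, the following are true at every $(x,y)$.
\begin{enumerate}
\item[(i)] If the errors are independent with a strictly log-concave density, then $c=0$ under NTU and $c<0$ under every other agreement set.
\item[(ii)] Under NTU, $c\ge0$ if the joint CDF of the errors is log-supermodular, and $c>0$ if it is strictly so.
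\item[(iii)] Under TU, $c\le0$ if $F_+$ is log-concave, and $c<0$ if it is strictly so.
\end{enumerate}
With any $R$:
\begin{enumerate}
\item[(iv)] Under \ref{I2}, $c=0$. Under TU with $F_+$ satisfying \eqref{TP}, $H$ is nonsingular and $(-1)^Rc>0$.
\end{enumerate}
\end{theorem}
\seeapp

Part (i) covers any transfer, however small or costly. By the composition formula \eqref{comp}, the condition in (ii) holds for affiliated errors, and holds strictly for normal errors with correlation $\rho>0$. Normal errors satisfy the conditions on $F_+$ in (iii) and (iv) for every $\rho\in(-1,1)$.

Let $\hat\chi_{ij}:=\pi(X_i,X_j)\,\hat e(X_i,X_j,Z_{ij})\,\hat e(X_j,X_i,Z_{ji})$, which is zero outside the window. Our statistic is
$$
T_N:=\frac{N\int\pi\,\hat c\,dx\,dy}{\sqrt{\sum_{i<j}Y_{ij}(\hat\chi_{ij}+\hat\chi_{ji})^2}}.
$$
Like $\hat\beta$, it does not depend on the value used for $d_n$.

\subsection{Size}

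Let $z_{1-\alpha}$ be the standard normal quantile.

\begin{theorem}[Size]\label{thm:size}
Suppose that \ref{I1}, \ref{I3}, and \ref{S1}--\ref{S2} hold.
\begin{enumerate}
\item[(i)] Under \ref{I2}, $T_N\xrightarrow{d}\mathcal N(0,1)$.
\item[(ii)] Let $R=1$. Under NTU with a log-supermodular error CDF, $\limsup\P[T_N<-z_{1-\alpha}]\le\alpha$.
\item[(iii)] Let $R=1$. Under TU with $F_+$ log-concave, $\limsup\P[T_N>z_{1-\alpha}]\le\alpha$.
\end{enumerate}
\end{theorem}
\seeapp

Part (i) tests the model behind our estimator. Parts (ii) and (iii) do not use \ref{I2}, and they allow either NTU or TU to serve as the null. No search over $\rho$ and no bootstrap is required.

\subsection{Power}

\begin{theorem}[Power]\label{thm:power}
Suppose that \ref{I1}, \ref{I3}, and \ref{S1}--\ref{S2} hold, and that $H$ is nonsingular on $\cK$, which is automatic if $R=1$. Then $T_N/\sqrt N\xrightarrow{p}\sigma^{-1}\int\pi c\,dx\,dy$ for some $\sigma\in(0,\infty)$. In particular, whenever Theorem \ref{thm:sign} gives $c$ a strict sign, $T_N$ diverges in that direction at rate $\sqrt N$.
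\end{theorem}
\seeapp

Thus, with independent and strictly log-concave errors, the test of NTU is consistent against every agreement set that permits transfers. The test of TU is consistent against NTU with a strictly log-supermodular error CDF, but it rejects with limiting probability $\alpha$ under NTU with independent errors. To cover that case too, take $R=1$ and select TU if and only if $T_N<-\sqrt{\log n}$. Theorems \ref{thm:size} and \ref{thm:power} show that this rule chooses consistently between TU and NTU whenever the errors are affiliated and $F_+$ is strictly log-concave. This includes normal errors with any $\rho\ge0$.

Each of our results on transferability restricts the dependence between the errors or, as in Proposition \ref{prop:hub}, requires unbounded fixed effects. Some condition of this kind is necessary.

\begin{prop}[Observational Equivalence]\label{prop:imp}
Consider a TU model satisfying \ref{I1} in which $u(X_i,X_j)+A_i\in[\underline s,\bar s]$. Suppose that $F_+$ has a continuous positive second derivative on $[2\underline s,2\bar s]$. Then an NTU model satisfying \ref{I1}, with the same $u$, $m$, and $P$, generates the same distribution of the data for every $n$.
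\end{prop}
\seeapp

With normal errors, the condition on $F_+$ holds whenever $F_+(2\bar s)<1/2$.

\section{Example: Wealth and Caste}

Let $x=(x_1,x_2)\in[0,1]\times\{0,1\}$ record wealth and caste, let $d_n$ be constant, and let
$$
u(x,y)=y_1+\beta_1\one[x_2=y_2]+\beta_2y_2.
$$
Suppose that $A_i=a_0(X_i)+\xi_i$, where $\xi_i$ is independent of $X_i$ and has any distribution with at least $R+1$ support points. Let $f$, $m$, and $a_0$ be smooth in wealth on $[0,1]$, with $f$ and $m$ positive, and let \ref{I2} hold with $F$ normal or logistic. The derivatives of $G$ are bounded, so differentiation under the integral shows that $B$ is smooth in the interior.

Choose a smooth $\pi$ that is positive exactly when $x_1,y_1\in(0.1,0.9)$. Then \ref{S1} holds, and \ref{S2} holds with a fourth-order kernel and $h=n^{-1/5}$. For two partners of different castes, $\Delta=\pm(1,1)^\top$ if $x_2=1$ and $\Delta=\pm(1,-1)^\top$ if $x_2=0$. Hence \ref{N2} holds when $|\beta_1|+|\beta_2|<0.8$, that is, when wealth differences inside the window can offset caste.

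Theorem \ref{thm:an} now gives $\sqrt n$ inference on both coefficients. The taste for one's own caste, $\beta_1$, is estimated even though same-caste pairs may meet more often by an unknown factor that varies with wealth. The taste for partners of caste 1, $\beta_2$, is estimated even though the castes may differ in sociability. Under TU, the first would be confounded with meetings in link counts, and the second would be absorbed by the fixed effects.

\section{Conclusion}

This paper has shown that the degrees of linked individuals reveal both preferences and transferability. They do so in a single network of bounded expected degree, with fixed effects, an unknown error distribution, and unknown meeting rates between types.

The results have limits. Meetings depend on observed types only, and links do not interact strategically. The asymptotic statements are pointwise, and we have not studied efficiency or finite-sample performance. Finally, the class in \ref{I2} is dense but does not contain the bivariate normal with $\rho\ne0$. For those errors we have Proposition \ref{prop:hub} and the sign restrictions described above, but no rate for $\beta_0$. The best attainable rate in that case remains open.

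\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Alvarez, L., C. Pinto, and V. Ponczek. 2022. ``Homophily in Preferences or Meetings? Identifying and Estimating an Iterative Network Formation Model.'' arXiv:2201.06694.

Becker, G. S. 1957. \emph{The Economics of Discrimination}. University of Chicago Press.

Bickel, P. J., A. Chen, and E. Levina. 2011. ``The Method of Moments and Degree Distributions for Network Models.'' \emph{Annals of Statistics} 39: 2280--2301.

Cavanagh, C., and R. P. Sherman. 1998. ``Rank Estimators for Monotonic Index Models.'' \emph{Journal of Econometrics} 84: 351--381.

Chandrasekhar, A. G., and M. O. Jackson. 2025. ``A Network Formation Model Based on Subgraphs.'' \emph{Review of Economic Studies}. arXiv:1611.07658.

Chen, H., and Z. Wu. 2026. ``Moment Restrictions for Dyadic Network Formation Models with Nontransferable Utility.'' arXiv:2609.12545.

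Currarini, S., M. O. Jackson, and P. Pin. 2010. ``Identifying the Roles of Race-Based Choice and Chance in High School Friendship Network Formation.'' \emph{PNAS} 107: 4857--4861.

Ding, O. 2026. ``Testing Conditional Moment Restrictions in Networks.'' arXiv:2611.11183.

Gao, W. Y., M. Li, and S. Xu. 2023. ``Logical Differencing in Dyadic Network Formation Models with Nontransferable Utilities.'' \emph{Journal of Econometrics} 235: 302--324.

Graham, B. S. 2017. ``An Econometric Model of Network Formation with Degree Heterogeneity.'' \emph{Econometrica} 85: 1033--1063.

Han, A. K. 1987. ``Non-Parametric Analysis of a Generalized Regression Model.'' \emph{Journal of Econometrics} 35: 303--316.

Hu, Y. 2008. ``Identification and Estimation of Nonlinear Models with Misclassification Error Using Instrumental Variables.'' \emph{Journal of Econometrics} 144: 27--61.

Janson, S. 1988. ``Normal Convergence by Higher Semiinvariants with Applications to Sums of Dependent Random Variables and Random Graphs.'' \emph{Annals of Probability} 16: 305--312.

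Karlin, S. 1968. \emph{Total Positivity}. Stanford University Press.

Li, M., Z. Shi, and Y. Zheng. 2026. ``Bagging the Network.'' arXiv:2410.23852.

Marshall, J. 2026. ``The Econometrics of Utility Transferability in Dyadic Network Formation Models.'' arXiv:2603.25641.

M\"uhlbach, G. 1973. ``A Recurrence Formula for Generalized Divided Differences and Some Applications.'' \emph{Journal of Approximation Theory} 9: 165--172.

Newey, W. K., and D. McFadden. 1994. ``Large Sample Estimation and Hypothesis Testing.'' \emph{Handbook of Econometrics} 4: 2111--2245.

Newman, M. E. J. 2002. ``Assortative Mixing in Networks.'' \emph{Physical Review Letters} 89: 208701.

Parzen, E. 1962. ``On Estimation of a Probability Density Function and Mode.'' \emph{Annals of Mathematical Statistics} 33: 1065--1076.

Smith, L. 2006. ``The Marriage Model with Search Frictions.'' \emph{Journal of Political Economy} 114: 1124--1144.
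\endgroup

\newpage
\appendix
\section{Lemmas and Proofs}

We write $d$ for $d_n$, and $C$ for a constant that does not depend on $n$. Two facts are used repeatedly.

First, under \ref{I1}, $G$ is positive and strictly increasing in each argument. Positivity holds because $\cC\supseteq[0,\infty)^2$ and the error density is positive. If $G(s+\epsilon,s')=G(s,s')$ for some $\epsilon>0$, then $\one_\cC$ is almost everywhere invariant under translation by $(\epsilon,0)$. By symmetry it is then invariant under translation by $(\epsilon,\epsilon)$, which fails on $(-\epsilon,0)^2$. It follows that $\kappa$ is positive and bounded, and that $\lambda(x,a)$ is positive, bounded, and strictly increasing in $a$.

Second, we use the basic composition formula (Karlin, 1968, Chapter 1). For a $\sigma$-finite measure $\nu$ on $\mathbb{R}$ and functions for which the integrals on the left converge absolutely,
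\begin{equation}\label{comp}
\det\Big[\int\varphi_r\tilde\varphi_{r'}\,d\nu\Big]_{r,r'\le j}
=\int_{a_1<\dots<a_j}\det[\varphi_r(a_{r'})]\,\det[\tilde\varphi_r(a_{r'})]\ \nu(da_1)\cdots\nu(da_j).
\end{equation}
Let $V_x(a_1,\dots,a_j):=\det[\lambda(x,a_{r'})^{r-1}]_{r,r'\le j}$. This is a Vandermonde determinant, so it is positive when $a_1<\dots<a_j$.

\begin{proof}[Proof of Theorem \ref{thm:id}]
There are three steps. We sign a family of determinants, deduce that an interpolation coefficient is monotone, and then show that $\mu$ is this coefficient. Fix $x$ and define
$$
W_k(s):=\int\lambda(x,a)^kF(s+a)\,P_x(da).
$$
These functions are continuous, since $F$ has no atoms by \ref{I1}.

\step{1} Let $D_j(s_1,\dots,s_j):=\det[W_{k-1}(s_r)]_{r,k\le j}$ for $j\le R+1$, and $D_0:=1$. By \eqref{comp},
$$
D_j(s_1,\dots,s_j)=\int_{a_1<\dots<a_j}\det[F(s_r+a_{r'})]\ V_x(a_1,\dots,a_j)\,dP_x^j.
$$
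The region of integration has positive measure by \ref{I3}. If $s_1<\dots<s_j$, then reversing the columns and using \eqref{TP} shows that $\det[F(s_r+a_{r'})]$ has sign $(-1)^{j(j-1)/2}$. Since $D_j$ is antisymmetric, at any distinct points it is nonzero and has the sign of $\prod_{r<r'}(s_r-s_{r'})$.

For a set $S=\{s_1,\dots,s_j\}$ of $j\le R$ distinct points, expansion along the last row gives
$$
E_S(t):=\frac{D_{j+1}(s_1,\dots,s_j,t)}{D_j(s_1,\dots,s_j)}=W_j(t)-\sum_{k<j}\gamma_k(S)W_k(t).
$$
Here $\gamma(S)$ is the unique coefficient vector for which the right side vanishes on $S$. For $t\notin S$,
\begin{equation}\label{sgn}
\operatorname{sign}E_S(t)=\operatorname{sign}\prod_{s\in S}(s-t).
\end{equation}

\step{2} Let $S$ have $R-1$ points, and take $t<t'$ outside $S$. Put $\theta:=\gamma_{R-1}(S\cup\{t'\})-\gamma_{R-1}(S\cup\{t\})$. The function $E_{S\cup\{t\}}-E_{S\cup\{t'\}}-\theta E_S$ is a combination of $W_0,\dots,W_{R-2}$ that vanishes on $S$. It is therefore zero, because $D_{R-1}\ne0$.\footnote{This is the recurrence for generalized divided differences; see M\"uhlbach (1973).} Evaluating it at $t'$ gives
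$$
\theta=E_{S\cup\{t\}}(t')/E_S(t'),
$$
which is negative by \eqref{sgn}. So raising one of $R$ distinct points strictly lowers $\gamma_{R-1}$.

Define $S_t:=\{t+\eta_1,\dots,t+\eta_R\}$ and $\psi(x,t):=\gamma_{R-1}(S_t)$. If $t<t'$, we can pass from $S_t$ to $S_{t'}$ by raising one point at a time, starting with the largest, and the points stay distinct throughout. Hence $\psi(x,\cdot)$ is strictly decreasing. It is continuous by Cramer's rule.

\step{3} Under \ref{I2}, $G(s,s')=\sum_{r,r'}\Pi_{rr'}F(s+\eta_r)F(s'+\eta_{r'})$. Let $\mathbf W(x,t)$ be the $R\times R$ matrix with entries $W_k(t+\eta_r)$, where $0\le k<R$ indexes rows. Let $\mathbf w(x,t)$ be the vector with entries $W_R(t+\eta_r)$. With $t=u(x,y)$ and $t'=u(y,x)$, \eqref{B} gives
\begin{equation}\label{fac}
\begin{aligned}
H(x,y)&=f(x)f(y)m(x,y)\ \mathbf W(x,t)\,\Pi\,\mathbf W(y,t')^\top,\\
g(x,y)^\top&=f(x)f(y)m(x,y)\ \mathbf w(x,t)^\top\,\Pi\,\mathbf W(y,t')^\top.
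\end{aligned}
\end{equation}
Step 1 applies to both $x$ and $y$, so $H$ is nonsingular. Therefore $\gamma(x,y)^\top=\mathbf w(x,t)^\top\mathbf W(x,t)^{-1}=\gamma(S_t)^\top$, and $\mu(x,y)=\psi(x,t)$. The same factorization with more rows and columns shows that $(B_{kl})_{k,l\le L}$ has rank $R$ for $L\ge R$.

We record one consequence. Since $E_{S_t}$ vanishes at each $t+\eta_r$,
\begin{equation}\label{orth}
\int\Big(\lambda(x,a)^R-\sum_{k<R}\gamma_k(x,y)\lambda(x,a)^k\Big)\kappa\big((x,a),(y,b)\big)\,P_x(da)=0
\end{equation}
for every $b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hub}]
Let $P_{x,k}(da):=\lambda(x,a)^kP_x(da)/\ell_k(x)$. By \eqref{B},
$$
b_{kl}(x,y)=m(x,y)\iint G\big(u(x,y)+a,u(y,x)+b\big)\,P_{x,k}(da)P_{y,l}(db).
$$
For any $a$,
$$
P_{x,k}((-\infty,a])\le\frac{\lambda(x,a)^k}{\lambda(x,a+1)^k\,P_x([a+1,\infty))}\to0.
$$
Since $G$ is monotone and $G(\infty,\infty)=1$, we obtain
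$$
b_{kk}(x,y)\to m(x,y),\qquad b_{0k}(x,y)\to m(x,y)\int G(u(x,y)+a,\infty)\,P_x(da).
$$
If $\tau>0$, then $G(s,\infty)=1$. If $\tau=0$, then $G(s,\infty)=\P[\varepsilon_{ij}\le s]$, which is below one and strictly increasing in $s$. In that case the last integral is strictly increasing in $u(x,y)$.
\end{proof}

The remaining proofs use \emph{degree polynomials}, by which we mean functions
$$
\phi(x,y,z,z')=\sum_{k,l\le L}\phi_{kl}(x,y)[z]_k[z']_l
$$
with bounded measurable coefficients and fixed $L$. Let $\|\phi\|_r$ be the largest $L^r$ norm of the random variables $\phi_{kl}(X_1,X_2)$, and let $\phi^*(x,y,z,z'):=\phi(y,x,z',z)$. Define
$$
S_n(\phi):=\frac1N\sum_{i\ne j}Y_{ij}\,\phi(X_i,X_j,Z_{ij},Z_{ji}),\qquad
S(\phi):=\sum_{k,l}\int\phi_{kl}B_{kl}\,dx\,dy.
$$
We call $\phi$ \emph{balanced} if both $\phi$ and $\phi^*$ satisfy
\begin{equation}\label{bal}
\int\sum_l\phi_{kl}(x,y)\,\lambda(\zeta')^l\,\kappa(\zeta,\zeta')\,P(d\zeta')=0\quad\text{for every $k$ and $P$-almost every $\zeta$},
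\end{equation}
where $\zeta=(x,a)$ and $\zeta'=(y,b)$. A balanced polynomial has $S(\phi)=0$.

\begin{lemma}\label{lem:count}
Assume \ref{I1}, and let $\phi$ be a degree polynomial.
\begin{enumerate}
\item[(i)] $|\E S_n(\phi)-S(\phi)|\le C\|\phi\|_1/n$ and $\Var S_n(\phi)\le C\|\phi\|_2^2/n$, where $C$ does not depend on the coefficients.
\end{enumerate}
Suppose further that the coefficients do not depend on $n$.
\begin{enumerate}
\item[(ii)] $\frac12S_n((\phi+\phi^*)^2)$ converges in $L^2$ to a constant $\sigma^2(\phi)$. This constant is positive if \ref{I3} holds, $L=R$, and $\|\phi+\phi^*\|_2>0$.
\item[(iii)] If $\phi$ is balanced, then $\sqrt N S_n(\phi)\xrightarrow{d}\mathcal N(0,\sigma^2(\phi))$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:count}]
There are five steps. The first two expand $S_n(\phi)$ over subgraphs and prove (i). The third proves (ii). The last two compute the variance in the balanced case and prove (iii).

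\step{1} A \emph{configuration} $\alpha$ of order $(k,l)$ consists of a root $(i,j)$, an ordered list of $k$ distinct leaves attached to $i$, and an ordered list of $l$ distinct leaves attached to $j$. No leaf equals $i$ or $j$. A configuration is a connected graph with $e_\alpha=1+k+l$ edges, and it is a tree unless the two lists overlap. Falling factorials count ordered lists, so
$$
S_n(\phi)=\sum_\alpha\xi_\alpha,\qquad
\xi_\alpha:=n^{-1}d^{-e_\alpha}\,\phi_{kl}(X_i,X_j)\prod_{\{i',j'\}\in\alpha}Y_{i'j'}.
$$
Given the $\zeta_i$, links are independent with probabilities $(d/n)\kappa$. For a tree, therefore,
$$
\E\xi_\alpha=n^{-(k+l+2)}I_{kl},\qquad I_{kl}:=\int\phi_{kl}B_{kl}\,dx\,dy,
$$
and there are $n^{k+l+2}(1+O(1/n))$ trees of order $(k,l)$. There are $O(n^{k+l+1})$ other configurations of that order, each with $|\E\xi_\alpha|\le Cn^{-(k+l+2)}\|\phi\|_1$. This proves the bound on the mean.

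\step{2} Collections of configurations on disjoint sets of individuals are independent. So the joint cumulant of $\xi_{\alpha_1},\dots,\xi_{\alpha_r}$ vanishes unless the union of the $\alpha_s$ is connected. Suppose that it is connected, with $\mathsf v$ vertices and $\mathsf e$ edges. The cumulant is a fixed linear combination, over partitions of $\{1,\dots,r\}$, of products of moments. Every edge of the union appears in at least one factor of each product. Each product is thus bounded in absolute value by
$$
C\,\|\phi\|_\infty^r\ n^{-r}d^{-\sum_se_{\alpha_s}}(d/n)^{\mathsf e}.
$$
When $r=2$, the Cauchy--Schwarz inequality allows $\|\phi\|_2$ in place of $\|\phi\|_\infty$.

A \emph{pattern} is a class of tuples $(\alpha_1,\dots,\alpha_r)$ that agree up to relabeling the individuals. There are finitely many patterns, and each contains at most $n^{\mathsf v}$ tuples. Since $\mathsf e\le\sum_se_{\alpha_s}$ and $d$ is bounded away from zero, the sum of any one product over a pattern is
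\begin{equation}\label{pat}
O(n^{\mathsf v-\mathsf e-r}).
\end{equation}
A connected graph has $\mathsf v-\mathsf e\le1$, with equality only for trees. The $r$-th cumulant of $S_n(\phi)$ is therefore at most $C\|\phi\|_\infty^rn^{1-r}$ in absolute value, and the variance is at most $C\|\phi\|_2^2/n$. This proves (i).

\step{3} The identity $[z]_k[z]_l=\sum_j\binom kj\binom lj j!\,d^{-j}[z]_{k+l-j}$ shows that $(\phi+\phi^*)^2$ is a degree polynomial. Its coefficients converge uniformly, because $1/d$ converges. The first claim in (ii) now follows from (i).

If $Z$ is Poisson with mean $d\lambda$, then $\E[Z]_k=\lambda^k$. So $S(\cdot)$ averages a degree polynomial over independent Poisson variables with means $d\lambda(\zeta)$ and $d\lambda(\zeta')$, and then integrates against $\kappa\,dP\,dP$. Jensen's inequality gives
$$
\sigma^2(\phi)\ge\frac12\iint\Big(\sum_{k,l}(\phi+\phi^*)_{kl}(x,y)\,\lambda(\zeta)^k\lambda(\zeta')^l\Big)^2\kappa(\zeta,\zeta')\,P(d\zeta)P(d\zeta').
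$$
Under \ref{I3}, neither $\lambda(\zeta)$ given $x$ nor $\lambda(\zeta')$ given $y$ is concentrated on $R$ points. A polynomial of degree at most $R$ in each variable can vanish almost surely under the product of two such laws only if all its coefficients vanish. This proves (ii).

\step{4} Let $\phi$ be balanced. Since $S_n(\phi)=S_n(\phi^*)$, we may replace $\phi$ by $(\phi+\phi^*)/2$ and assume $\phi=\phi^*$. Writing $\alpha\sim\alpha'$ when two configurations share an individual,
$$
\Var S_n(\phi)=\sum_{\alpha\sim\alpha'}\E[\xi_\alpha\xi_{\alpha'}]-\sum_{\alpha\sim\alpha'}\E\xi_\alpha\,\E\xi_{\alpha'}.
$$

Consider the second sum. For two given orders whose trees have $\mathsf v$ and $\mathsf v'$ vertices, the number of overlapping pairs of trees is $\mathsf v\mathsf v'n^{\mathsf v+\mathsf v'-1}(1+O(1/n))$. Pairs involving a configuration that is not a tree contribute $O(n^{-2})$. The second sum is thus
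$$
\frac1n\Big(\sum_{k,l}(k+l+2)I_{kl}\Big)^2+O(n^{-2}).
$$
Multiplying \eqref{bal} by $\lambda(\zeta)^k$ and integrating gives $\sum_lI_{kl}=0$ for each $k$. Likewise $\sum_kI_{kl}=0$ for each $l$. So the second sum is $O(n^{-2})$.

In the first sum, the pairs with the same unordered root contribute exactly $2\,\E S_n(\phi^2)/N$. Among the other pairs, those whose union contains a cycle contribute $O(n^{-2})$ by \eqref{pat}. Each remaining pattern has distinct roots and a union that is a tree. It contributes
\begin{equation}\label{tree}
n^{-1}d^{-o}I+O(n^{-2}),
\end{equation}
where $o$ is the number of edges common to $\alpha$ and $\alpha'$. Here $I$ is the integral, over i.i.d.\ draws of $\zeta$ at the vertices, of the two coefficients times the product of $\kappa$ over the edges of the union.

These contributions cancel. Deleting the root edge $\{i,j\}$ of $\alpha$ splits the union into two components, one of which contains the root edge of $\alpha'$. Say it is the component of $i$; the other case is symmetric. Every edge of $\alpha'$ touches the root of $\alpha'$, so it either lies in the component of $i$ or equals $\{i,j\}$. Hence the $l$ leaves that $\alpha$ attaches to $j$ do not belong to $\alpha'$, and the coefficient of $\alpha'$ does not involve $X_j$. Integrating out $\zeta_j$ and these leaves therefore produces the factor
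$$
\int\phi_{kl}(x_i,x_j)\,\lambda(\zeta_j)^l\,\kappa(\zeta_i,\zeta_j)\,P(d\zeta_j).
$$
Group together the patterns that differ only in the number $l\in\{0,\dots,L\}$ of these leaves. Within a group, $o$ and the rest of the integrand are the same, and the displayed factors sum to zero by \eqref{bal}. The leading terms in \eqref{tree} cancel, so
$$
N\Var S_n(\phi)=2\,\E S_n(\phi^2)+O(d/n)\to\sigma^2(\phi).
$$

\step{5} By (i), $\sqrt N\,\E S_n(\phi)=O(\sqrt{d/n})\to0$. By Step 2, the $r$-th cumulant of $\sqrt NS_n(\phi)$ is $O(N^{r/2}n^{1-r})=O(n^{1-r\delta/2})$, which tends to zero for all $r>2/\delta$. Theorem 1 of Janson (1988) states that if the means and variances of a sequence converge, and all cumulants beyond some fixed order tend to zero, then the sequence converges in distribution to the normal law with the limiting mean and variance. This proves (iii).
\end{proof}

The next lemma is a linearization in the style of Section 8 of Newey and McFadden (1994).

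\begin{lemma}\label{lem:lin}
Assume \ref{I1} and \ref{S1}--\ref{S2}. Then $\sup_\cK\|\hat B-B\|\xrightarrow{p}0$. Suppose further that $\Gamma$ is infinitely differentiable on an open set of matrices containing $B(\cK)$, and that $\omega$ is $C^q$ and vanishes outside $\cK$. Then
$$
\int\omega\,[\Gamma(\hat B)-\Gamma(B)]\,dx\,dy=S_n(\phi)-S(\phi)+o_P(N^{-1/2}),
$$
where $\phi$ has coefficients $\phi_{kl}:=\omega\,\partial\Gamma(B)/\partial B_{kl}$ for $k,l\le R$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
We first bound the estimation error and then expand.

\step{1} $\hat B_{kl}(x,y)$ is $S_n$ applied to a degree polynomial whose only nonzero coefficient is $K_h(\cdot-x)K_h(\cdot-y)$. Since $f$ is bounded, this coefficient has $L^1$ norm $O(1)$ and squared $L^2$ norm $O(h^{-2p})$. Lemma \ref{lem:count}(i) and a Taylor expansion of $B$ give, uniformly on $\cK$,
\begin{equation}\label{rates}
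\E\hat B_{kl}-B_{kl}=O(h^q+n^{-1}),\qquad\Var\hat B_{kl}=O(n^{-1}h^{-2p}).
\end{equation}

For uniformity we use the Fourier argument of Parzen (1962). Fix the discrete coordinates of $(x,y)$. Fourier inversion writes the coefficient as an integral of complex exponentials in $(X_i,X_j)$. The modulus of the weight in this integral does not depend on $(x,y)$ and has integral $O(h^{-2p})$. Applying Lemma \ref{lem:count}(i) to the real and imaginary parts of each exponential yields
$$
\E\sup_\cK|\hat B_{kl}-\E\hat B_{kl}|\le Ch^{-2p}n^{-1/2}\to0.
$$

\step{2} With probability tending to one, $\hat B$ is uniformly close enough to $B$ for a second-order expansion of $\Gamma$. On this event,
$$
\int\omega\,[\Gamma(\hat B)-\Gamma(B)]=\sum_{k,l}\int\phi_{kl}\hat B_{kl}-S(\phi)+O\Big(\int_\cK\|\hat B-B\|^2\Big).
$$
By \eqref{rates}, the remainder is $O_P(h^{2q}+n^{-1}h^{-2p})$, which is $o_P(N^{-1/2})$ under \ref{S2}. The first term equals $S_n(\phi^h)$, where $\phi^h_{kl}$ is the kernel smooth of $\phi_{kl}$. Each $\phi_{kl}$ is $C^q$ with compact support, so $\sup|\phi^h_{kl}-\phi_{kl}|=O(h^q)$. Lemma \ref{lem:count}(i) then gives $S_n(\phi^h-\phi)=O_P(h^q)=o_P(N^{-1/2})$. If $p=0$, the same proof applies with the terms $h^q$ deleted.
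\end{proof}

Since $[z]_k\ge0$ at nonnegative integers, Lemma \ref{lem:count} has one more consequence. If the coefficients of a random degree polynomial $\hat\phi$ converge uniformly in probability to those of $\phi$, then
\begin{equation}\label{plug}
\tfrac12S_n\big((\hat\phi+\hat\phi^*)^2\big)\xrightarrow{p}\sigma^2(\phi).
\end{equation}
Indeed, replacing $\hat\phi$ by $\phi$ changes the left side by at most $o_P(1)\cdot S_n\big((\sum_{k,l}[z]_k[z']_l)^2\big)=o_P(1)$.

\begin{proof}[Proof of Theorem \ref{thm:an}]
There are five steps: consistency, the derivatives of the population criterion, linearization, balance of the influence function, and the conclusion.

Let $Q(\beta):=\int\pi\mu\rk_\beta\,dx\,dy$. By Theorem \ref{thm:id} and \ref{N1}, on $\cK$ we have $\mu(x,y)=\psi_x(t_{\beta_0}(x,y))$, where $\psi_x(t):=\psi(x,u_0(x)+t)$ is continuous and strictly decreasing. Abbreviate $\pi_1:=\pi_{x\bar y}$ and $\pi_2:=\pi_{x\bar y'}$, and let $\langle\cdot\rangle$ denote integration over $(x,\bar y,\bar y')$. Exchanging $\bar y$ and $\bar y'$ swaps $\pi_1$ with $\pi_2$ and changes the sign of $\Delta$.

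\step{1} Changing variables from $(y_1,y_1')$ to the true indices $(t,t')$ gives
\begin{equation}\label{Q}
Q(\beta)=\Big\langle\iint\psi_x(t)\,\one[t'-t\le\Delta^\top(\beta-\beta_0)]\,\pi_1(t)\pi_2(t')\,dt\,dt'\Big\rangle.
\end{equation}
Subtract the same expression at $\beta_0$, and average with the version in which the two partners are exchanged. Since $\psi_x$ is decreasing, this gives
$$
Q(\beta)-Q(\beta_0)=\frac12\Big\langle\iint_{\mathcal D}|\psi_x(t)-\psi_x(t')|\,\pi_1(t)\pi_2(t')\,dt\,dt'\Big\rangle,
$$
where $\mathcal D$ is the set on which $t'-t$ lies strictly between $0$ and $\Delta^\top(\beta-\beta_0)$.

Let $\beta\ne\beta_0$. By \ref{N2}, a set of $(x,\bar y,\bar y')$ of positive measure has both $\Delta^\top(\beta-\beta_0)\ne0$ and $\pi_1(t)\pi_2(t)>0$ for some $t$. On this set the inner integral is positive, because $\pi_1$ and $\pi_2$ are continuous and $\psi_x$ is strictly decreasing. So $\beta_0$ is the unique minimizer of $Q$.

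Next,
$$
\nabla_\beta\rk_\beta(x,y)=\int\Delta\ \pi\big(x,(y_1+\Delta^\top\beta,\bar y')\big)\,d\bar y'
$$
is $C^q$ in $(x,y,\beta)$, and $q\ge3$. The matrix $H$ is continuous and nonsingular on $\cK$, so Lemma \ref{lem:lin} gives $\sup_\cK|\hat\mu-\mu|\xrightarrow{p}0$. Hence $\hat Q$ and its first two derivatives converge uniformly on $\Theta$ to those of $Q$, which are continuous. By compactness, $\hat\beta\xrightarrow{p}\beta_0$. It follows that $\hat J\xrightarrow{p}J:=\nabla^2Q(\beta_0)$.

\step{2} Write $\omega:=\omega_{\beta_0}$. For each $x$ and each continuous function $\varphi$, antisymmetry of $\Delta$ gives
\begin{equation}\label{om}
\int\omega(x,y)\,\varphi(t_{\beta_0}(x,y))\,dy=\iiint\Delta\,\varphi(t)\,\pi_1(t)\pi_2(t)\,dt\,d\bar y\,d\bar y'=0.
\end{equation}
In particular, $\nabla Q(\beta_0)=\int\omega\mu\,dx\,dy=0$. The same exchange gives
\begin{equation}\label{om2}
\int\omega\,w^\top dx\,dy=\tfrac12\Omega.
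\end{equation}
Now differentiate \eqref{Q} twice, symmetrize, and integrate by parts:
$$
J=\Big\langle\Delta\Delta^\top\!\int\psi_x\,\pi_1\,\frac{d\pi_2}{dt}\,dt\Big\rangle
=\frac12\Big\langle\Delta\Delta^\top\!\int\psi_x\,\frac{d(\pi_1\pi_2)}{dt}\,dt\Big\rangle
=\frac12\Big\langle\Delta\Delta^\top\!\int\pi_1\pi_2\,d(-\psi_x)\Big\rangle.
$$
The measure $d(-\psi_x)$ gives positive mass to every interval. The last inner integral is therefore positive whenever $\int\pi_1\pi_2\,dt$ is positive, and $J$ is positive definite by \ref{N2}.

\step{3} We have $\nabla\hat Q(\beta_0)=\int\omega(\hat\mu-\mu)\,dx\,dy$. The differential of $\mu=g^\top H^{-1}\iota$ is $(dg^\top-\gamma^\top dH)H^{-1}\iota$. Lemma \ref{lem:lin}, applied to each coordinate, gives
$$
\nabla\hat Q(\beta_0)=S_n(\phi)-S(\phi)+o_P(N^{-1/2}),\qquad
\phi:=\omega(x,y)\ e(x,y,z)\ v(z')^\top H(x,y)^{-1}\iota.
$$
The coefficients of $\phi$ are $\phi_{kl}=\omega\,\bar\gamma_k\,(H^{-1}\iota)_l$ for $l<R$, and $\phi_{kR}=0$. Here $\bar\gamma_R:=1$ and $\bar\gamma_k:=-\gamma_k$ for $k<R$.

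\step{4} Condition \eqref{bal} for $\phi^*$ asks that $\int\sum_k\phi_{kl}(x,y)\lambda(\zeta)^k\kappa(\zeta,\zeta')P(d\zeta)=0$ for each $l$. This follows from \eqref{orth} by integrating first over $a$.

To verify \eqref{bal} for $\phi$, fix $k$ and $\zeta=(x,a)$. Let $t=u(x,y)$ and $t'=u(y,x)$, and let $\mathbf F(s)$ be the vector with entries $F(s+\eta_r)$. By \eqref{fac},
\begin{align*}
f(y)\int\sum_{l<R}(H^{-1}\iota)_l\,\lambda(y,b)^l\,\kappa\big(\zeta,(y,b)\big)\,P_y(db)
&=f(y)m(x,y)\,\mathbf F(t+a)^\top\Pi\,\mathbf W(y,t')^\top H^{-1}\iota\\
&=f(x)^{-1}\,\mathbf F(t+a)^\top\mathbf W(x,t)^{-1}\iota.
\end{align*}
This expression depends on $y$ only through $t$, and does so continuously. The same is true of $\bar\gamma_k$. The left side of \eqref{bal} thus has the form \eqref{om}, and it is zero. So $\phi$ is balanced.

\step{5} Lemma \ref{lem:count}(iii) and the Cram\'er--Wold device give $\sqrt N\,\nabla\hat Q(\beta_0)\xrightarrow{d}\mathcal N(0,\Sigma)$, where $\Sigma$ is defined by $\theta^\top\Sigma\theta=\sigma^2(\theta^\top\phi)$. With probability tending to one, $\hat\beta$ is interior and
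$$
0=\nabla\hat Q(\hat\beta)=\nabla\hat Q(\beta_0)+(J+o_P(1))(\hat\beta-\beta_0).
$$
This proves (i). The coefficients of $\hat\phi$ converge uniformly in probability to those of $\phi$, by Lemma \ref{lem:lin} and consistency of $\hat\beta$. So $\hat\Sigma\xrightarrow{p}\Sigma$ by \eqref{plug}.

Finally, $(\phi+\phi^*)_{Rl}=\omega\,(H^{-1}\iota)_l$ for $l<R$, and the vector $H^{-1}\iota$ is never zero. For $\theta\ne0$, \eqref{om2} shows that $\theta^\top\omega$ is nonzero on a subset of $\cK$ of positive measure. Hence $\Sigma$ is positive definite by Lemma \ref{lem:count}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
Let $t=u(x,y)$ and $t'=u(y,x)$. Two applications of \eqref{comp} give
\begin{equation}\label{minor}
\frac{\det(B_{kl})_{0\le k,l<j}}{[f(x)f(y)m(x,y)]^j}
=\int_{a_1<\dots<a_j}\int_{b_1<\dots<b_j}V_x\,V_y\,\det[G(t+a_r,t'+b_{r'})]\,dP_y^j\,dP_x^j.
\end{equation}
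For $j\le R+1$, the region has positive measure by \ref{I3}. So if all ordered minors of $G$ of size $j$ share a weak or strict sign, then the left side has that sign. For (i)--(iii), it remains to sign the $2\times2$ minors of $G$.

For (ii), $G$ is the error CDF, and log-supermodularity means that these minors are nonnegative. For (iii), $G(s,s')=F_+(s+s')$, whose minors are nonpositive when $\log F_+$ is concave. The strict versions are the same.

For (i), $G$ is a product under NTU, so its minors vanish. For a general agreement set, let $\varphi$ be the common error density. Then
$$
G(a,b)=\iint\varphi(a-s)\,\one_\cC(s,s')\,\varphi(b-s')\,ds\,ds'.
$$
Strict log-concavity makes the ordered $2\times2$ minors of $\varphi(a-s)$ positive. By \eqref{comp}, each minor of $G$ is then an integral over $s_1<s_2$ and $s_1'<s_2'$, with a positive weight, of
$$
D:=\one_\cC(s_1,s_1')\one_\cC(s_2,s_2')-\one_\cC(s_1,s_2')\one_\cC(s_2,s_1').
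$$
If $(s_1,s_1')\in\cC$, then all four points lie in $\cC$ and $D=0$. Otherwise the first product is zero. So $D\le0$ everywhere. If $\cC\ne[0,\infty)^2$, then $\cC$ contains $(-\epsilon,L)$ and $(L,-\epsilon)$ for some $\epsilon,L>0$. Then $D=-1$ whenever $s_1,s_1'\in(-\epsilon,0)$ and $s_2,s_2'>L$. Every minor of $G$ is therefore negative.

For (iv), $B$ has rank $R$ under \ref{I2}, so $c=0$. Under TU, \eqref{TP} gives the minors of $F_+(s+s')$ of size $j\le R+1$ the strict sign $(-1)^{j(j-1)/2}$. Applying \eqref{minor} with $j=R$ and $j=R+1$ shows that $\det H\ne0$ and that $\det B/\det H$ has sign $(-1)^R$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:size} and \ref{thm:power}]
There are three steps. In every case under consideration $H$ is nonsingular on $\cK$: by assumption, by Theorem \ref{thm:id}, or because $H=B_{00}>0$.

\step{1} Put $\Psi:=\int\pi c\,dx\,dy$, and define $\hat\Psi$ likewise. Since $H(y,x)=H(x,y)^\top$, we have $\gamma(y,x)=H(x,y)^{-1}g(y,x)$. The differential of $c(x,y)$ is thus
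$$
dB_{RR}-dg(x,y)^\top\gamma(y,x)-\gamma(x,y)^\top dg(y,x)+\gamma(x,y)^\top dH\,\gamma(y,x).
$$
Lemma \ref{lem:lin} gives
\begin{equation}\label{Psi}
\hat\Psi-\Psi=S_n(\chi)-S(\chi)+o_P(N^{-1/2}),\qquad\chi:=\pi(x,y)\,e(x,y,z)\,e(y,x,z').
\end{equation}
We have $T_N=\sqrt N\hat\Psi/\hat\sigma$, where $\hat\sigma^2:=\frac12S_n((\hat\chi+\hat\chi^*)^2)$. By \eqref{plug}, $\hat\sigma^2\xrightarrow{p}\sigma^2(\chi)$. This limit is positive by Lemma \ref{lem:count}(ii), because $(\chi+\chi^*)_{RR}=\pi(x,y)+\pi(y,x)$. Since $\hat\Psi\xrightarrow{p}\Psi$, Theorem \ref{thm:power} follows. Moreover, \eqref{Psi} and Lemma \ref{lem:count}(iii) give $T_N\xrightarrow{d}\mathcal N(0,1)$ whenever $\Psi=0$ and $\chi$ is balanced.

\step{2} Under \ref{I2}, $\Psi=0$ by Theorem \ref{thm:sign}(iv). Equation \eqref{orth}, used at $(x,y)$ and at $(y,x)$, shows that $\chi$ is balanced. This proves Theorem \ref{thm:size}(i).

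\step{3} In parts (ii) and (iii), the $2\times2$ minors of $G$ share a weak sign, and so does $c$. If $\Psi\ne0$, then $T_N$ diverges away from the rejection region. If $\Psi=0$, then by continuity $c(x,y)=0$ wherever $\pi(x,y)>0$. Fix such a pair and write $\kappa(a,b)$ for $\kappa((x,a),(y,b))$. The integrand in \eqref{minor} with $j=2$ has one sign and integrates to zero, so
$$
\kappa(a_1,b_1)\kappa(a_2,b_2)=\kappa(a_1,b_2)\kappa(a_2,b_1)\qquad P_x^2\otimes P_y^2\text{-almost everywhere}.
$$
Multiply by $\lambda(x,a_1)$ and integrate over $a_1$, $a_2$, and $b_2$. Since $\gamma=B_{10}/B_{00}$, the result is \eqref{orth} with $R=1$, for $P_y$-almost every $b_1$. The same holds with the roles of $x$ and $y$ exchanged. So $\chi$ is balanced and $T_N\xrightarrow{d}\mathcal N(0,1)$, which proves both parts.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:imp}]
Let $\varphi$ be a positive probability density on $(-\infty,\underline s)$. Define a symmetric error density on $(-\infty,\bar s]^2$ by
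$$
\begin{cases}
F_+''(s+s')&\text{if }s,s'\ge\underline s,\\
\varphi(s)\,F_+'(\underline s+s')&\text{if }s<\underline s\le s',\\
\varphi(s')\,F_+'(\underline s+s)&\text{if }s'<\underline s\le s,\\
\varphi(s)\varphi(s')\,F_+(2\underline s)&\text{if }s,s'<\underline s.
\end{cases}
$$
This is positive almost everywhere. For $(s,s')\in[\underline s,\bar s]^2$, the integrals of the four pieces over $(-\infty,s]\times(-\infty,s']$ add up to $F_+(s+s')$. Spread the remaining mass $1-F_+(2\bar s)>0$ over the rest of the plane with any positive symmetric density. The NTU model with these errors has the same $G$ on $[\underline s,\bar s]^2$ as the TU model, and hence the same conditional link probabilities. Links are conditionally independent in both models, so the distributions of the data coincide.
\end{proof}

\end{document}
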